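\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sD{\mathcal{D}}
\newcommand\sE{\mathcal{E}}
\newcommand\sM{\mathcal{M}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Td{\operatorname{Td}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Ker{\operatorname{Ker}}

\begin{document}
\title[Torus actions and special unitary bordism]
{Torus Actions, Cusp Forms, and Special Unitary Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rational special unitary bordism class of dimension $2n\geq 6$, we determine the largest torus which acts effectively on a connected representative. Its rank is $0$, $n-3$, $n-2$, $n-1$, or $n$ when the class is non-zero, and can be read off from the complex elliptic genus. The Todd genus is the only obstruction to actions of rank $n-3$. There are about $n^2/48$ further obstructions in rank $n-2$, which correspond to cusp forms for the full modular group.
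\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
In this article we solve, over the rationals, the problem of deciding which special unitary bordism classes contain a manifold with a torus action of given rank. An \emph{$\SU$-manifold} is a stably complex manifold with a trivialization of its determinant line bundle. Manifolds are closed unless a boundary is mentioned. Actions are smooth and preserve the stably complex structure, but need not preserve the trivialization. We write $\Omega_n=\Omega^{\SU}_{2n}\otimes\QQ$ and $\Omega=\oplus_n\Omega_n$.

\begin{defn}
\label{defn:Rank}
The \emph{toral rank} $\rk(x)$ of a non-zero class $x\in\Omega_n$ is the largest $r$ for which a non-zero multiple of $x$ is represented by a connected $\SU$-manifold with an effective action of the torus $T^r$. Such an action is said to have \emph{complexity} $n-r$.
\end{defn}

The complex elliptic genus $\varphi(x)$ of Krichever \cite{Krichever} and H\"ohn \cite{Hoehn} is an element of weight $n$ in the ring $J=\QQ[\wp,\wp',\wp'']$, where $\wp^{(j-2)}$ has weight $j$. The Todd genus $\Td(x)$ is zero exactly when $\varphi(x)$ lies in the ideal $I=(\wp',\wp'')$. Let $P^c\subset I$ be the span of the products of at least one and at most $c$ factors taken from the list $\wp',\wp'',\wp''',\dots$, so that $P^0=0$. A subscript $n$ indicates the part of weight $n$.

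\begin{thm}
\label{thm:Main}
Let $n\geq 3$ and $0\leq c\leq n-1$, and let $x\in\Omega_n$ be non-zero. Then $\rk(x)\geq n-c$ if and only if $\varphi(x)\in P^c$. Moreover $P^3=I$, and
\begin{equation}
\label{eq:Main}
\rk(x)=
\begin{cases}
n &\text{if }\varphi(x)=0,\\
n-1 &\text{if }\varphi(x)\in P^1\setminus\{0\},\\
n-2 &\text{if }\varphi(x)\in P^2\setminus P^1,\\
n-3 &\text{if }\varphi(x)\notin P^2\text{ and }\Td(x)=0,\\
0 &\text{if }\Td(x)\neq 0.
\end{cases}
\end{equation}
\end{thm}

Thus, up to rational bordism, a single non-trivial circle action can always be traded for an action of $T^{n-3}$.

Earlier work concerns the two ends of the range in \eqref{eq:Main}. An $\SU$-manifold is spin and has $\Td=\hat A$, so the last line is the theorem of Atiyah and Hirzebruch \cite{AH}. In rank $n$, Buchstaber, Panov, and Ray \cite[Theorem 6.13]{BPR} proved that $\varphi$ vanishes on quasitoric $\SU$-manifolds, and Hattori and Masuda \cite{HM} proved related vanishing theorems for torus manifolds. H\"ohn \cite{Hoehn} and Totaro \cite{Totaro} described $\Ker\varphi$ by means of twisted projective bundles, and L\"u and Panov \cite{LP} found quasitoric polynomial generators for $\Omega$ in all dimensions $2n\geq 10$.

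The central case of Theorem \ref{thm:Main} is complexity two, where the condition can be made explicit. Let $G_k$ be the Eisenstein series of weight $k$, normalized as in \S\ref{subsec:Eisenstein}, let $\vartheta$ be the Serre derivative, and let $\Delta$ be the discriminant.

\begin{thm}
\label{thm:Basis}
For $n\geq 3$, the following functions form a basis of $P^2_n$:
\begin{equation}
\label{eq:Basis}
\begin{aligned}
&\wp^{(n-2)},\\
&G_k\,\wp^{(n-k-2)},&&\text{for $k$ even and $4\leq k\leq n-3$},\\
&X_{n-2}=G_{n-2}\,\wp+\tfrac{1}{n-2}\vartheta G_{n-2},&&\text{if $n$ is even and $n\geq 6$}.
\end{aligned}
\end{equation}
Furthermore, $I_n=P^2_n\oplus\Delta J_{n-12}$.
\end{thm}

Besides the Todd genus, there are therefore exactly $\dim J_{n-12}\sim n^2/48$ independent combinations of Chern numbers which obstruct actions of complexity two. The first occurs in dimension $24$. They can also be described using Hirzebruch's $\chi_y$-genus, which carries the same information as the value of $\varphi$ at the cusp.

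\begin{cor}
\label{cor:ChiY}
Let $n\geq 3$. The elliptic genus of a connected $\SU$-manifold of dimension $2n$ with an effective action of $T^{n-2}$ is determined by its $\chi_y$-genus. Any class $x\in\Omega_n$ with $\chi_y(x)=0$ and $\varphi(x)\neq 0$ has toral rank exactly $n-3$.
\end{cor}

For example, give $S^6$ its usual almost complex structure. The products $(K3)^j\times S^6$ carry an obvious action of $T^2$. We shall see in \S\ref{sec:Proof} that the class of $(K3)^5\times S^6$ has toral rank $11=n-2$, while that of $(K3)^6\times S^6$ has toral rank $12=n-3$.

\subsection{An outline of the proof of Theorem \ref{thm:Main}}
There are three steps. Step (i) is to construct actions. Twisted projective bundles supply actions of complexity zero which span $\Ker\varphi$. To obtain an action of complexity one with genus a non-zero multiple of $\wp^{(n-2)}$, we take one of Mumford's degenerations of abelian varieties \cite{Mumford} over a disk and close it up with a free action. Products of these manifolds realize $P^c$.

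Step (ii) is to compute the contribution of each fixed component when $c\leq 2$. By rigidity, the genus equals the constant term of the localization formula, regarded as a Laurent series on the torus. Expansions of this kind were used in complexity zero by Borisov and Libgober \cite{BL} and by Hattori and Masuda \cite{HM}; see \cite{BG}, \cite{BCSS} for other links between fixed-point formulas and Eisenstein series. In complexity two, each constant term is a sum over a lattice of rank at most two. Summing in one direction produces elliptic functions, and summing in the other produces divisor sums as their coefficients. No non-zero cusp form is a divisor sum, and this gives the obstruction.

Step (iii) is to show that $P^3=I$, using the Rankin--Selberg method and the Eichler--Shimura isomorphism.

\subsection{A guide to the article}
Section \ref{sec:Prelim} fixes our conventions and states the rigidity theorem. We carry out Step (i) in \S\ref{sec:Construction} and Step (ii) in \S\ref{sec:Fixed}, where Theorem \ref{thm:Basis} is proved. Theorem \ref{thm:Main} and its corollary are deduced in \S\ref{sec:Proof}. Step (iii) involves no further topology and is given in Appendix \ref{sec:Three}.

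\medskip
\centerline{\sc Index of Notation}
\smallskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\sD$, $\sE$ & Definition \ref{defn:Divisor} & $K_n$ & Proposition \ref{prop:One}\\
$E_j$, $e_j$, $G_k$, $\sM_k$ & \S\ref{subsec:Eisenstein} & $X_k$ & Equation \eqref{eq:X}\\
$F$ & Equation \eqref{eq:Kronecker} & $\kappa_\pm$ & \S\ref{subsec:Eisenstein}\\
$f_j$ & Equation \eqref{eq:Polar} & $\varphi$ & Equation \eqref{eq:Genus}
\end{tabular}
\end{center}

\section{Preliminaries}
\label{sec:Prelim}
We collect here the facts we shall use about bordism, elliptic functions, and the elliptic genus.

\subsection{Special unitary bordism and torus actions}
For any space $B$ one has $\Omega^{\SU}_*(B)\otimes\QQ\cong H_*(B\times B\SU;\QQ)$, so rational bordism classes are detected by characteristic numbers. The ring $\Omega$ is polynomial, with one generator in $\Omega_n$ for each $n\geq 2$. A class can serve as this generator if and only if $s_n$, the sum of the $n$-th powers of the Chern roots, is non-zero on it \cite{Stong}.

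An action of a torus $T$ on $M$ preserves the stably complex structure if that structure is given by a $T$-invariant complex structure on $TM\oplus\RR^{2l}$, with $T$ acting trivially on $\RR^{2l}$. Each fixed component is then stably complex, and its normal bundle is complex. We say that the action has \emph{type} $\lambda$, for a character $\lambda$ of $T$, if $T$ acts on the trivializing section of the determinant bundle through $\lambda$.

\subsection{Eisenstein series and elliptic functions}
\label{subsec:Eisenstein}
A reference for this subsection is \cite{Weil}. We use the lattice $2\pi i(\ZZ+\ZZ\tau)$, denote the elliptic variable by $z$, and put $q=e^{2\pi i\tau}$ and $\xi=e^z$. For even $k\geq 2$ let
$$
G_k=-\frac{B_k}{k!}+\frac{2}{(k-1)!}\sum_{d,e\geq 1}d^{k-1}q^{de},
$$
and let $G_k=0$ for odd $k$. Write $\sM_k$ for the part of weight $k$ in $\QQ[G_4,G_6]$; it contains $G_k$ when $k\geq 4$. With $D=q\,d/dq$, the Serre derivative of $f\in\sM_k$ is $\vartheta f=Df+kG_2f\in\sM_{k+2}$.

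Define rational functions of $\xi$ by
$$
\kappa_+=\frac{\xi}{\xi-1},\quad
\kappa_-=\frac{1}{\xi-1},\quad
e_1=\frac{\kappa_++\kappa_-}{2},\quad
e_j=\frac{(-\partial_z)^{j-1}e_1}{(j-1)!}.
$$
The principal part of $e_j$ at $z=0$ is $z^{-j}$. For $j\geq 2$ it vanishes at $\xi=0$ and $\xi=\infty$, where $e_1$ takes the values $-\frac12$ and $\frac12$. Eisenstein's functions are
$$
E_j(\xi)=\lim_{N\to\infty}\sum_{|m|\leq N}e_j(q^m\xi).
$$
They satisfy $E_2=\wp+G_2$ and $E_j=(-1)^j\wp^{(j-2)}/(j-1)!$ for $j\geq 3$, as well as
\begin{align}
\label{eq:Shift}
E_1(q^m\xi)&=E_1(\xi)-m,\\
\label{eq:E1}
E_1(\xi)&=e_1(\xi)+\sum_{d\geq 1}\left(\kappa_+(q^d\xi)+\kappa_-(q^{-d}\xi)\right),\\
\label{eq:Laurent}
E_j&=z^{-j}+(-1)^j\sum_{k\geq j}\binom{k-1}{j-1}G_kz^{k-j}.
\end{align}
The ring $J$ is polynomial on $\wp,E_3,E_4$ and contains $G_4$ and $G_6$. Every $\psi\in J_n$ has a unique expansion
\begin{equation}
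\label{eq:Polar}
\psi=f_0+f_2\wp+\sum_{j=3}^nf_jE_j,\qquad f_j\in\sM_{n-j}.
\end{equation}
Setting $q=0$ and letting $\xi\to\infty$ sends $\wp$ to $\frac1{12}$ and $E_j$ to zero for $j\geq 2$. The kernel of this specialization on $J_n$ is $I_n$. In particular, a modular form lies in $I$ if and only if it is a cusp form, and for even $k\geq 4$ we have
\begin{equation}
\label{eq:X}
X_k=G_k\wp+\tfrac1k\vartheta G_k=G_kE_2+\tfrac1kDG_k\in I_{k+2}.
\end{equation}

\subsection{The complex elliptic genus and its rigidity}
Let
$$
\theta(t)=(t^{1/2}-t^{-1/2})\prod_{m\geq 1}\frac{(1-q^mt)(1-q^mt^{-1})}{(1-q^m)^2}.
$$
Kronecker's function has the absolutely convergent Laurent expansions
\begin{equation}
\label{eq:Kronecker}
F(t)=\frac{\theta(t\xi)}{\theta(t)\theta(\xi)}=
\begin{cases}
\sum_{m\in\ZZ}\kappa_-(q^m\xi)\,t^m,&|q|<|t|<1,\\
\sum_{m\in\ZZ}\kappa_+(q^m\xi)\,t^m,&1<|t|<|q|^{-1}.
\end{cases}
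\end{equation}
The complex elliptic genus is the genus with characteristic series $uF(e^u)=1+E_1u+\cdots$. When $c_1(M)=0$, taking the logarithm of this series gives
\begin{equation}
\label{eq:Genus}
\varphi(M)=\int_M\exp\sum_{k\geq 2}\frac{G_k-(-1)^kE_k}{k}\,s_k(M),
\end{equation}
so $\varphi$ is a graded ring homomorphism from $\Omega$ to $J$. If $\dim M=2n$, the coefficient $f_n$ of $\varphi(M)$ is the Chern number $c_n[M]$. At $q=0$ one has
\begin{equation}
\label{eq:ChiY}
\varphi(M)|_{q=0}=(1+y)^{-n}\chi_y(M),\qquad y=-\xi^{-1}.
\end{equation}
Letting $\xi\to\infty$ shows that $\varphi(M)\in I$ if and only if $\Td(M)=0$.

Suppose $T$ acts on a connected $\SU$-manifold $M$. For a fixed component $Y$, let $v_j$ be the Chern roots of $Y$, and let $u_i$ be the Chern roots of its normal bundle, with corresponding weights $w_i$. Since $c_1(M)=0$, the equivariant first Chern class comes from $H^2(BT)$, so the character $\sum_iw_i$ does not depend on $Y$.

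\begin{thm}[Krichever \cite{Krichever}, H\"ohn \cite{Hoehn}]
\label{thm:Rigidity}
If $\sum_iw_i\neq 0$, then $\varphi(M)=0$. If $\sum_iw_i=0$ then, as meromorphic functions of $t$ in the complexification of $T$,
\begin{equation}
\label{eq:Localization}
\varphi(M)=\sum_Y\int_Y\prod_jv_jF(e^{v_j})\prod_iF(t^{w_i}e^{u_i}).
\end{equation}
\end{thm}

The references treat circle actions, and the statement for tori follows by restriction to generic circles. If there are no fixed points, all Chern numbers of $M$ vanish by the localization theorem.

\section{Construction of torus actions}
\label{sec:Construction}
This section provides the manifolds needed for the existence half of Theorem \ref{thm:Main}. In \S\ref{subsec:Sums} we explain how to make them connected. Actions of complexity zero and one are constructed in \S\ref{subsec:Zero} and \S\ref{subsec:One}.

\subsection{Sums along free orbits}
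\label{subsec:Sums}
The bordism inverse of an $\SU$-manifold with an action of type $\lambda$ carries an action of the same type. The following lemma therefore applies to arbitrary integral linear combinations.

\begin{lem}
\label{lem:Sum}
Let $M$ be an $\SU$-manifold of dimension $2n\geq r+2$ with an action of $T=T^r$ of type $\lambda$ which is effective on every component. Then $M$ is $\SU$-bordant to a connected manifold with an effective action of $T$ of type $\lambda$.
\end{lem}

\begin{proof}
Every component contains a free orbit, with a neighborhood $T\times D^{2n-r}$. An invariant stably complex structure on this neighborhood, together with a trivialization of type $\lambda$, is the same as an $\SU$-structure on the disk. Up to homotopy it is determined by its orientation. Hence the structure on $M\times[0,1]$ extends over a handle $T\times D^{2n-r}\times[0,1]$ which is attached, compatibly with orientations, to two different components of $M\times\{1\}$. This gives a bordism to a manifold with one component fewer, and we repeat.
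\end{proof}

\subsection{Actions of complexity zero}
\label{subsec:Zero}
We use a special case of the twisted projective bundles of \cite{Hoehn}, \cite{Totaro}; compare \cite{LP}. Let $Z$ be a stably complex manifold of dimension $2n-6$ and let $L$ be the dual of its determinant bundle. Let $H$ be the hyperplane bundle on $\Pi(Z)=\PP(L\oplus\CC^3)$. The usual stable tangent bundle of $\Pi(Z)$ is $TZ\oplus(H\otimes L)\oplus H^{\oplus 3}$. We conjugate two summands, and give $\Pi(Z)$ the stably complex structure
\begin{equation}
\label{eq:Twisted}
TZ\oplus(H\otimes L)\oplus H\oplus\bar H\oplus\bar H,
\end{equation}
whose determinant is trivial.

\begin{prop}
\label{prop:Zero}
There is a graded ideal $\mathfrak a\subset\Omega$ with the following properties:
\begin{enumerate}
\item The space $\mathfrak a_n$ is spanned by connected manifolds with effective actions of $T^n$, all having the same primitive character as their type.
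\item For every $n\geq 5$, the space $\mathfrak a_n$ contains a polynomial generator of $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the span of all the classes $[\Pi(Z)]$. It is an ideal, because $\Pi(M\times Z)=M\times\Pi(Z)$ when $M$ is an $\SU$-manifold. The Chern numbers of $\Pi(Z)$ are linear in those of $Z$, so $\mathfrak a$ is spanned by the classes for which $Z$ is a product of complex projective spaces.

For such $Z$, the manifold $\Pi(Z)$ is toric and $T^n$ preserves the structure \eqref{eq:Twisted}. The weights at a fixed point form a basis of the character lattice, so their sum $\lambda$ is primitive. The determinant bundle has equivariant first Chern class $\lambda$, and so has a trivialization of type $\lambda$. Automorphisms of $T^n$ act transitively on primitive characters, which proves Assertion (1).

Write $h=c_1(H)$ and $\ell=c_1(L)$. Integration over the fiber takes a polynomial $g(h)$ to the sum of the residues of $g(h)/(h^3(h+\ell))$. Hence
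\begin{align*}
s_n[\Pi(Z)]&=\int_{\Pi(Z)}\left((h+\ell)^n+(1+2(-1)^n)h^n\right)\\
&=\left(\binom{n-1}{2}-2-(-1)^n\right)\int_Z\ell^{n-3}.
\end{align*}
This is non-zero for $n\geq 5$ and $Z=\CC\PP^{n-3}$, giving Assertion (2).
\end{proof}

\subsection{Actions of complexity one}
\label{subsec:One}
The open manifold in the next proof is a resolution of a fiber power of the Tate curve, and an instance of Mumford's construction \cite{Mumford}. Closed manifolds of complexity one with a similar orbit structure appear in Ayzenberg's work on periodic tridiagonal matrices \cite{Ayzenberg}.

\begin{prop}
\label{prop:One}
For every $n\geq 3$ there is a connected $\SU$-manifold $K_n$ of dimension $2n$, with an effective action of $T^{n-1}$ of type zero, such that $c_n[K_n]\neq 0$.
\end{prop}

\begin{proof}
Put $m=n-1$ and $T=T^m$. The hyperplanes $\{a_i\in\ZZ\}$ and $\{a_i-a_j\in\ZZ\}$ divide $\RR^m$ into unimodular simplices, with $m!$ in each unit cube. The cones over these simplices in $\RR^m\times\{1\}$ form an infinite fan. It defines a smooth toric variety whose open torus has coordinates $(x_1,\dots,x_m,s)$. On the chart $\CC^n$ given by a maximal cone, $s$ is the product of the coordinates.

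Translation by $\gamma\in\ZZ^m$ induces the automorphism $x_i\mapsto s^{\gamma_i}x_i$. On $\{|s|<1\}$ this action is free and properly discontinuous, and the quotient is proper over the disk. For $m=1$ this is the construction of the Tate curve \cite[\S I.4]{AMRT}. The general case follows because our fan refines the fan over the unit cubes, so the variety maps properly and equivariantly to the $m$-th fiber power of the variety for $m=1$.

Thus $W=\{|s|\leq\frac12\}/\ZZ^m$ is a compact complex manifold with boundary, on which $T$ acts by rotating the $x_i$. The form
$$
ds\wedge\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_m}{x_m}
$$
is invariant under $T$ and $\ZZ^m$, and equals the standard volume form on each chart up to sign. It gives $W$ an $\SU$-structure for which the action has type zero. The fixed points are the origins of the charts, and there are $m!$ of them in $W$.

On $\partial W$ the action is free. The quotient $N$ is the $n$-torus with coordinates $a_i=\log|x_i|/\log|s|\in\RR/\ZZ$ and $\arg s$. The bundle $TW|_{\partial W}$ descends to a complex bundle on $N$ whose underlying real bundle is $TN\oplus\RR^{m+1}$. We therefore obtain a class $[N]\in\Omega^{\SU}_n(BT)$.

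We claim that $[N]$ has finite order. The invariant vector fields $x_i\partial/\partial x_i$ trivialize the kernel of $ds$, so the Chern classes of $N$ vanish. The $i$-th circle factor of $\partial W\to N$ is pulled back from the two-torus with coordinates $(a_i,\arg s)$. Its Euler class is thus divisible by $[d\arg s]$, and the product of any two such classes is zero. As $\dim N>2$, every characteristic number of $[N]$ vanishes, proving the claim.

Consequently, for some $k\geq 1$, the union of $k$ copies of $N$ bounds an $\SU$-manifold over which the principal $T$-bundle extends. The total space of the extension has a free action of type zero. Gluing it to $k$ copies of $W$ gives a closed $\SU$-manifold with $k\,m!$ fixed points. All of them lie in the complex part, so localization gives $c_n=k\,m!$. Now apply Lemma \ref{lem:Sum}.
\end{proof}

\section{Fixed components and their contributions}
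\label{sec:Fixed}
We turn to the obstructions. In \S\ref{subsec:Divisor} we introduce a space of $q$-series which contains no non-zero cusp form. In \S\ref{subsec:Constant} we show that, in complexity at most two, the contribution of every fixed component has its coefficients in this space. We combine these results in \S\ref{subsec:Two}.

\subsection{Series of divisor type}
\label{subsec:Divisor}

\begin{defn}
\label{defn:Divisor}
A series has \emph{divisor type} if it has the form
$$
b_0+\sum_{d,e\geq 1}Q(d,e)\,q^{de},
$$
where, for some $L\geq 1$, the function $Q$ is a complex polynomial in $(d,e)$ on each residue class of $e$ modulo $L$. Let $\sD$ be the vector space of such series, and let $\sE=\sD+\sum_{j\geq 2}\sD E_j$, where only finite sums are allowed.
\end{defn}

The series $G_k$ and $DG_k$ belong to $\sD$. So does $\sum_{d\geq 1}d^{\,i}R(q^d)$, if $i\geq 0$ and $R$ is a rational function with $R(0)=0$ whose poles on the Riemann sphere are all roots of unity. Indeed, the $e$-th Taylor coefficient of $R$ is then a quasi-polynomial in $e\geq 1$.

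\begin{lem}
\label{lem:NoCusp}
If $k>0$, then $\sM_k\cap\sD\subset\QQ G_k$.
\end{lem}

\begin{proof}
We may assume that $k\geq 4$ is even. After subtracting a multiple of $G_k$, it suffices to show that a cusp form $g=\sum b(N)q^N$ in $\sD$ is zero. Fix $N$, and choose a prime $p\equiv 1\pmod L$ which does not divide $N$. Then
$$
b(Np^\nu)=\sum_{de=N}\ \sum_{i=0}^\nu Q(dp^i,ep^{\nu-i}).
$$
Multiplication by $p$ preserves the residue class of $e$. Hence $B(X)=\sum_\nu b(Np^\nu)X^\nu$ is a linear combination of the functions $(1-p^\alpha X)^{-1}(1-p^\beta X)^{-1}$, with integers $\alpha,\beta\geq 0$.

On the other hand, write $g=\sum_fc_ff$ in terms of normalized Hecke eigenforms $f=\sum a_f(N)q^N$. Then
$$
B(X)=\sum_f\frac{c_fa_f(N)}{1-a_f(p)X+p^{k-1}X^2}.
$$
By Deligne's bound $|a_f(p)|\leq 2p^{(k-1)/2}$ \cite{Deligne}, the poles of this expression lie on the circle $|X|=p^{-(k-1)/2}$. Since $k$ is even, that circle contains no integral power of $p$. Thus $B$ has no poles and vanishes at infinity, so $b(N)=B(0)=0$.
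\end{proof}

\begin{lem}
\label{lem:Sums}
Let $a_1,\dots,a_l\in\ZZ$ and $\kappa_1,\dots,\kappa_l\in\{\kappa_+,\kappa_-\}$, where both signs occur. For $d\geq 0$, set
$$
S_d(\xi)=\sum_{m\in\ZZ}\ \prod_{i=1}^l\kappa_i(q^{m+da_i}\xi).
$$
Then the following hold:
\begin{enumerate}
\item The function $S_0$ is a linear combination of $E_2,\dots,E_l$ with coefficients independent of $q$.
\item If $\sum_{d\geq 1}S_d(\xi)$ converges for $\xi\notin q^{\ZZ}$, then its sum lies in $\sE$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<|X|<1$, consider $\rho(\xi)=\prod_i\kappa_i(X^{a_i}\xi)$. Its poles lie at $\xi=X^{-\alpha}$, where $\alpha$ runs over the distinct values of the $a_i$. Let $R_{\alpha,j}(X)$ be the coefficient of $z^{-j}$ in $\prod_i\kappa_i(X^{a_i-\alpha}e^z)$. This is a rational function of $X$ which is regular at $0$ and $\infty$ and has poles only at roots of unity.

The difference
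$$
\rho(\xi)-\sum_\alpha\sum_{j\geq 1}R_{\alpha,j}(X)\,e_j(X^\alpha\xi)
$$
has no poles, so it is constant in $\xi$. Since both signs occur, $\rho$ vanishes at $\xi=0$ and $\xi=\infty$. Evaluating at these two points shows that the constant is zero and that $\sum_\alpha R_{\alpha,1}=0$.

Put $X=q^d$, replace $\xi$ by $q^m\xi$, and sum over $m$. By \eqref{eq:Shift}, we obtain
\begin{equation}
\label{eq:Sd}
S_d=d\,R_0(q^d)+\sum_{j=2}^lR_j(q^d)E_j,\qquad d\geq 1,
\end{equation}
where $R_0=-\sum_\alpha\alpha R_{\alpha,1}$ and $R_j=\sum_\alpha R_{\alpha,j}$. The case in which all the $a_i$ are zero gives Assertion (1).

The functions $1,E_2,\dots,E_l$ of $\xi$ are linearly independent. So if $\sum_dS_d$ converges, each coefficient in \eqref{eq:Sd} tends to zero as $d\to\infty$, and $R_0(0)=R_j(0)=0$. Assertion (2) now follows from the remark after Definition \ref{defn:Divisor}.
\end{proof}

\subsection{The constant term of the localization formula}
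\label{subsec:Constant}

\begin{prop}
\label{prop:Obstruction}
Let $n\geq 3$, and let $M$ be a connected $\SU$-manifold of dimension $2n$ with an effective action of $T=T^{n-c}$.
\begin{enumerate}
\item If $c=0$, then $\varphi(M)=0$.
\item If $c=1$, then $\varphi(M)=c_n[M]\,E_n$.
\item If $c=2$, then $\varphi(M)\in\sE$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:Rigidity}, we may assume that there are fixed points and that the weights of each fixed component sum to zero. Let $Y$ be such a component, of dimension $2s$. The action is effective and $M$ is connected, so the weights $w_1,\dots,w_{n-s}$ span the character lattice. Their lattice of relations,
$$
\Gamma_Y=\Bigl\{(m_i)\in\ZZ^{n-s}:\sum_im_iw_i=0\Bigr\},
$$
therefore has rank $c-s$. It contains the primitive vector $\mathbf 1=(1,\dots,1)$, so $s\leq c-1$. For $c=0$ this is impossible, which proves Assertion (1).

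Choose $t_0$ in the complexification of $T$ such that $|q|<|t_0^w|<|q|^{-1}$ and $|t_0^w|\neq 1$ for every weight $w$ of every fixed component. Average \eqref{eq:Localization} over $t_0T$. The left side is unchanged, and we compute the average $A_Y$ of the term for $Y$ by means of \eqref{eq:Kronecker}. Put $\kappa_i=\kappa_+$ if $|t_0^{w_i}|>1$ and $\kappa_i=\kappa_-$ otherwise. Both signs occur, since $\sum_iw_i=0$.

If $Y$ is a point, with orientation sign $\pm$, then
\begin{equation}
\label{eq:Point}
A_Y=\pm\sum_{(m_i)\in\Gamma_Y}\ \prod_{i=1}^n\kappa_i(q^{m_i}\xi).
\end{equation}
This sum converges absolutely, being part of a product of absolutely convergent series.

Suppose $c=1$. Every $Y$ is then a point, and $\Gamma_Y=\ZZ\mathbf 1$. By Lemma \ref{lem:Sums}(1), $\varphi(M)$ is a combination of $E_2,\dots,E_n$ with constant coefficients. By \eqref{eq:Polar}, the coefficient of $E_j$ is also a modular form of weight $n-j$, so it vanishes for $j<n$. This proves Assertion (2).

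Suppose $c=2$ and $Y$ is a point. Complete $\mathbf 1$ to a basis $\mathbf 1,a$ of $\Gamma_Y$, and write $m_i=m+da_i$ in \eqref{eq:Point}. We apply Lemma \ref{lem:Sums} to the terms with $d=0$, to those with $d>0$, and, with $-a$ in place of $a$, to those with $d<0$. It follows that $A_Y\in\sE$.

Finally, suppose $c=2$ and $Y$ is a surface, so that $\Gamma_Y=\ZZ\mathbf 1$. Put $\rho=\prod_i\kappa_i$. Since $\sum_iu_i=-c_1(Y)$, equations \eqref{eq:Kronecker} and \eqref{eq:Shift} give
\begin{align*}
A_Y&=\sum_{m\in\ZZ}\rho(q^m\xi)\int_Y\bigl(1+E_1(\xi)c_1(Y)\bigr)\bigl(1-m\,c_1(Y)\bigr)\\
&=c_1[Y]\sum_{m\in\ZZ}\rho(q^m\xi)\,E_1(q^m\xi).
\end{align*}
Substitute the series \eqref{eq:E1} for $E_1(q^m\xi)$. The absolute values of its terms have sum $O(1+|m|)$, while $\rho(q^m\xi)$ decays exponentially, so the double series converges absolutely. It is a combination of sums of the two kinds in Lemma \ref{lem:Sums}, with $(a_i)=(0,\dots,0,\pm1)$. Thus $A_Y\in\sE$ again, and Assertion (3) follows.
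\end{proof}

\begin{cor}
\label{cor:Kernel}
The genus $\varphi(K_n)$ is a non-zero rational multiple of $E_n$, and $\Ker\varphi=\mathfrak a$.
\end{cor}

\begin{proof}
The first statement follows from Propositions \ref{prop:One} and \ref{prop:Obstruction}(2). Since $\varphi(K3)=24\wp$, the map $\varphi:\Omega\to J$ is surjective. It vanishes on $\mathfrak a$ by Proposition \ref{prop:Obstruction}(1). By Proposition \ref{prop:Zero}(2), the ring $\Omega/\mathfrak a$ is generated by three elements of degrees $2,3,4$. As $J$ is polynomial on generators of these weights, the surjection $\Omega/\mathfrak a\to J$ is an isomorphism.
\end{proof}

\subsection{The genera of actions of complexity two}
\label{subsec:Two}
We next identify the elements of $I_n$ which satisfy the condition in Proposition \ref{prop:Obstruction}(3). The identification rests on a dimension count.

\begin{lem}
\label{lem:Independent}
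The functions $E_n$ and $E_aE_{n-a}$, for $3\leq a\leq n/2$, are linearly independent over $\QQ$.
\end{lem}

\begin{proof}
Suppose that $bE_n+\sum_{a=3}^{n-3}b_aE_aE_{n-a}=0$, where $b_a=b_{n-a}$. Set
$$
g_k=\sum_a(-1)^a\binom{k-1}{a-1}b_a.
$$
For $0<k<n$, equation \eqref{eq:Laurent} shows that the coefficient of $z^{k-n}$ in the relation is $2g_kG_k$. Hence $g_k=0$ for all even $k$ in this range. Consider the polynomial
$$
p(X)=\sum_ab_a\frac{(-X)^{a-1}(1+X)^{n-a-1}}{(a-1)!\,(n-a-1)!}
=-\sum_{k=1}^{n-1}\frac{g_kX^{k-1}}{(k-1)!\,(n-k-1)!}.
$$
The first expression gives $p(-1-X)=p(X)$, and the second gives $p(-X)=p(X)$. So $p$ is periodic, and therefore equal to the constant $p(0)=0$. The summands in the first expression vanish to distinct orders at $X=0$. Thus every $b_a$ is zero, and then $b=0$.
\end{proof}

\begin{prop}
\label{prop:Two}
For $n\geq 3$ we have $I_n\cap\sE=P^2_n$, and the functions \eqref{eq:Basis} form a basis of this space.
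\end{prop}

\begin{proof}
The functions \eqref{eq:Basis} lie in $I_n\cap\sE$; for the last one this follows from \eqref{eq:X}. They are independent, since their poles have distinct orders.

Let $\psi\in I_n\cap\sE$. In the expansion \eqref{eq:Polar}, membership of $\sE$ means that $f_j\in\sD$ for $j\geq 2$ and that $f_0-G_2f_2\in\sD$. By Lemma \ref{lem:NoCusp}, we can subtract a combination of the functions \eqref{eq:Basis} so that $f_j=0$ for all $j\geq 2$. What remains is a modular form in $I_n\cap\sD$. It is a cusp form, and so is zero by the same lemma. Hence \eqref{eq:Basis} is a basis of $I_n\cap\sE$.

This basis has one element if $n=3$, and $\lfloor n/2\rfloor-1$ elements if $n\geq 4$. By Lemma \ref{lem:Independent}, that is also the dimension of $P^2_n$. Finally, $E_aE_{n-a}$ is a multiple of the genus of $K_a\times K_{n-a}$, which has an action of complexity two. So $P^2_n\subset I_n\cap\sE$ by Proposition \ref{prop:Obstruction}(3), and the two spaces are equal.
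\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Basis}]
Only the direct sum decomposition remains. The space $\Delta J_{n-12}$ consists of those $\psi\in J_n$ for which every $f_j$ is a cusp form, and it is contained in $I_n$. Given $\psi\in I_n$, there is a unique combination of the functions \eqref{eq:Basis} whose subtraction makes $f_j$ a cusp form for all $j\geq 2$. The difference still lies in $I_n$, which forces $f_0$ to be a cusp form as well.
\end{proof}

\section{Proofs of the main results}
\label{sec:Proof}
We now assemble the preceding results, together with the equality $P^3=I$ from Theorem \ref{thm:Three}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
An effective action of a torus of rank greater than $n$ on a connected $2n$-manifold has no fixed points. Since $x\neq 0$, we have $\rk(x)\leq n$.

Suppose that $\rk(x)\geq n-c\geq 1$. The $\hat A$-genus of a connected spin manifold with a non-trivial circle action is zero \cite{AH}, so $\varphi(x)\in I$. If $c\geq 3$, then $P^c=I$ and there is nothing more to prove. If $c\leq 2$, then $\varphi(x)\in P^c$ by Propositions \ref{prop:Obstruction} and \ref{prop:Two}.

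Conversely, suppose that $\varphi(x)\in P^c$. If $c=0$, then $x\in\mathfrak a_n$ by Corollary \ref{cor:Kernel}. Proposition \ref{prop:Zero}(1) and Lemma \ref{lem:Sum} then give $\rk(x)=n$.

If $c\geq 1$, Corollary \ref{cor:Kernel} shows that a non-zero multiple of $x$ is an integral combination of two kinds of manifolds:
\begin{itemize}
\item Products $K_{j_1}\times\cdots\times K_{j_i}$ with $i\leq c$. These have effective actions of $T^{n-i}$ of type zero.
\item The manifolds of Proposition \ref{prop:Zero}(1). Their type is primitive, so its kernel is a torus of rank $n-1$, which acts with type zero.
\end{itemize}
Restrict each action to a subtorus of rank $n-c$ and apply Lemma \ref{lem:Sum}. This gives $\rk(x)\geq n-c$.

Formula \eqref{eq:Main} follows. Its fourth case occurs only when $n\geq 12$, by Theorem \ref{thm:Basis}, so the value $c=3$ is then in the permitted range.
\end{proof}

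\begin{proof}[Proof of Corollary \ref{cor:ChiY}]
The functions $1,e_2,e_3,\dots$ are linearly independent, so the kernel of the specialization $q=0$ on $J_n$ is $\Delta J_{n-12}$. By Theorem \ref{thm:Basis}, this specialization is injective on $P^2_n$. Both statements now follow from \eqref{eq:ChiY} and Theorem \ref{thm:Main}.
\end{proof}

We conclude with the examples from the introduction. Since $\varphi(S^6)=2E_3$, the genus of $(K3)^j\times S^6$ is a non-zero multiple of $(\wp^{j+1})'$. Write $\wp=z^{-2}(1+\sum_{k\geq 2}\gamma_kz^{2k})$, where $\gamma_k=(2k-1)G_{2k}$, and recall that
$$
\gamma_4=\tfrac13\gamma_2^2,\qquad\gamma_6=\tfrac1{39}(2\gamma_2^3+3\gamma_3^2).
$$
For $j=5$ the genus lies in $I_{13}=P^2_{13}$. It is not in $P^1$, because $f_9$ is a non-zero multiple of $\gamma_2$. The toral rank is therefore $11$. For $j=6$, the coefficient $f_3$ is a non-zero multiple of the coefficient of $z^{-2}$ in $\wp^7$, which is
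$$
7\gamma_6+49\gamma_2^3+21\gamma_3^2.
$$
This is not a multiple of $G_{12}$. So the genus is not in $P^2$, and the toral rank is $12$.

\appendix
\section{Products of three derivatives of the Weierstrass function}
\label{sec:Three}
This appendix supplies the last ingredient of Theorem \ref{thm:Main}.

\begin{thm}
\label{thm:Three}
We have $P^3=I$.
\end{thm}

\subsection{Products and brackets of Eisenstein series}
We shall use three classical results.
\begin{enumerate}
\item[(a)] For even $w\geq 4$, the space $\sM_w$ is spanned by $G_w$ and the products $G_kG_l$ with $k,l\geq 4$ even and $k+l=w$. This is a consequence of Rankin's formula and the Eichler--Shimura isomorphism \cite[\S1.4]{KZ}.
\item[(b)] Let $k>l\geq 4$ be even and put $n=k+l+2$. The Rankin--Cohen bracket $[G_k,G_l]=kG_k\,DG_l-lG_l\,DG_k$ is a cusp form of weight $n$. Its Petersson product with a normalized cuspidal eigenform $f$ of weight $n$ is
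$$
\langle f,[G_k,G_l]\rangle=C_{k,l}\,L(f,n-2)\,L(f,k+1),
$$
where $C_{k,l}\neq 0$ does not depend on $f$ \cite[Proposition 6]{Zagier}, \cite[\S1.4]{KZ}.
\item[(c)] For a cusp form $g$ of weight $w+2$, let $r(X)$ be the even part of $\int_0^{i\infty}g(\tau)(X-\tau)^w\,d\tau$. For even $k$, its coefficient of $X^{w-k}$ is a non-zero multiple of $L(g,k+1)$. It satisfies $r(X)+X^wr(1/X)=0$ and
\begin{equation}
\label{eq:Period}
r(X)+X^wr(1-1/X)+(X-1)^wr\bigl(1/(1-X)\bigr)=0.
\end{equation}
The polynomial $X^w-1$ satisfies the same relations, and $r$ is a multiple of it only if $g=0$ \cite[\S1.1]{KZ}.
\end{enumerate}
The next lemma follows from (b) and (c) by the standard argument for (a).

\begin{lem}
\label{lem:Brackets}
The brackets in {\rm (b)} span the space of cusp forms of weight $n$.
\end{lem}

\begin{proof}
We may assume that $n\geq 12$ is even and work over $\CC$. Put $w=n-2$. Suppose that $\sum_fc_ff$ is orthogonal to all the brackets, and set $g=\sum_fc_fL(f,n-2)f$. By (b), $L(g,k+1)=0$ for all even $k$ with $w/2<k\leq w-4$. The first relation in (c) then shows that
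$$
r(X)=\alpha(X^w-1)+\beta(X^{w-2}-X^2)
$$
for some constants $\alpha$ and $\beta$. The coefficient of $X$ on the left side of \eqref{eq:Period} is $(w-4)\beta$. Hence $\beta=0$, and $g=0$ by (c). Each $L(f,n-2)$ is given by an absolutely convergent Euler product and so is non-zero. Thus every $c_f$ vanishes.
\end{proof}

\subsection{The ideal of genera with vanishing Todd genus}

\begin{proof}[Proof of Theorem \ref{thm:Three}]
The inclusion $P^3\subset I$ is clear. Let $k,l\geq 4$ be even. Theorem \ref{thm:Basis} gives $G_lP^1\subset P^2$, and therefore
\begin{equation}
\label{eq:Multiply}
G_lP^2=G_lP^1+(G_lP^1)P^1\subset P^3.
\end{equation}
For $j\geq 3$ we have $G_kE_j\in P^2$, so $G_lG_kE_j\in P^3$. By (a), it follows that $fE_j\in P^3$ for every $f\in\QQ[G_4,G_6]$.

Next, $P^3$ contains $X_k$ and, by \eqref{eq:Multiply}, the function
$$
G_lX_k=G_kG_l\,\wp+\tfrac1kG_l\,\vartheta G_k.
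$$
Using (a) again, we can subtract elements of $P^3$ from any $\psi\in I_n$ until $f_j=0$ for all $j\geq 2$. The remainder is a modular form in $I_n$, and so a cusp form. But
$$
[G_k,G_l]=kl\,(G_kX_l-G_lX_k)\in P^3
$$
by \eqref{eq:X}. Lemma \ref{lem:Brackets} therefore shows that $P^3$ contains every cusp form in $\sM_n$, and hence $\psi\in P^3$.
\end{proof}

\end{document}
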